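\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\phimod}{\phi_{\mathrm{mod}}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the analytic classification\\ of reversible parabolic diffeomorphisms of $(\C^2,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klime\v s and Stolovitch classified reversible parabolic germs of $(\C^2,0)$ with a Morse first integral by cocycles over cuspidal sectors. We give a short self-contained proof of their sectorial normalization and analytic classification theorems. It uses neither formal normalizations nor the bifurcation theory of rational vector fields. We also show that one implication of the classification theorem is false for a degenerate class of models, which we determine exactly.
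\end{abstract}

\section{Introduction}

A parabolic germ of $(\C,0)$ can be conjugated to a model on each of its petals. By the work of Birkhoff \cite{Bi}, \'Ecalle \cite{Ec} and Voronin \cite{Vo}, the transition maps between these conjugacies determine its analytic class. The theory was extended to unfoldings by Marde\v si\'c, Roussarie and Rousseau \cite{MRR} and by Rib\'on \cite{R1}, following Shishikura \cite{Sh}. The petals are then replaced by domains swept out by trajectories of a vector field transverse to the dynamics.

Klime\v s and Stolovitch \cite{KS} treated reversible germs of $(\C^2,0)$ that preserve the annuli $\xi_1\xi_2=\const$. Through the Moser--Webster correspondence \cite{MW}, such germs describe the flat exceptional hyperbolic CR-singularities; see the survey \cite[\S6]{GS}, and \cite{CS} for a related result on one-resonant germs. The proof in \cite{KS}, the only one we know, is long for two reasons. First, the domains come from a study of the bifurcations of a rotating family of rational vector fields. Second, the passage from one sector of parameters to all the others goes through asymptotic expansions, sectorial normal forms and centralizers.

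We replace the first part by a count of periods (Lemma~\ref{free}) and the second by an a priori bound (Lemma~\ref{glue}).

\subsection{Notations}
\begin{itemize}
\item $h=\xi_1\xi_2$, $\ \sigma(\xi)=(\xi_2,\xi_1)$, $\ E=\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}$. A \emph{leaf} is a level set of $h$.
\item $\exp(aY)$ sends $\xi$ to its image by the flow of $Y$ at time $a(\xi)$.
\item $B_h$ is the part of a leaf where $|\xi_1|,|\xi_2|\le\delta_1$, and $B_S=\bigcup_{h\in S}B_h$. We always have $|h|<\delta_2$. The radius $\delta_2$ is chosen last and decreased when needed.
\item A \emph{cuspidal sector} is a simply connected domain of the $h$-plane, together with its vertex $0$, bounded by an arc of circle and two real analytic curves having tangents at $0$.
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $h$, of the sector, and of the radii $R_0,R_1,R$ below. We write $A\approx B$ if $A\lesssim B\lesssim A$.
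\end{itemize}

\subsection{Classification of reversible parabolic diffeomorphisms}

A \emph{model} is given by $c\ne0$, an integer $s\ge0$, and a pair $(\Lambda,P)$ of one of two types, named as in \cite{KS}:
\begin{itemize}
\item[(b)] $\Lambda=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda$ a primitive $p$-th root of unity, $P$ is a monic polynomial of degree $k\ge1$ in $u=\xi_1^p+\xi_2^p$, and $m=kp$;
\item[(c)] $\Lambda=-\sigma$, $p=2$, and $P$ is an odd monic polynomial of degree $m$ in $u=\xi_1+\xi_2$.
\end{itemize}
The lower coefficients of $P$ are analytic in $h$ and vanish at $h=0$. Put
\[Y=cPE,\qquad \tau=h^s,\qquad \phimod=\Lambda\exp(\tfrac\tau pY),\qquad dt=\frac{d\xi_1}{c\,\xi_1P}.\]
Then $\Lambda^*Y=Y=-\sigma^*Y$, and $Y=\partial/\partial t$ on each leaf.

A germ $\phi$ is \emph{prenormal} if $h\circ\phi=h$, $\sigma\phi\sigma=\phi^{-1}$, and $\phimod^{-1}\circ\phi$ multiplies each $\xi_j$ by a function congruent to $1$ modulo $h^sP^2$. This is the hypothesis of both theorems in \cite[\S1.3]{KS} that we reprove. By the implicit function theorem it gives $\phi=\phimod\circ\exp(aY)$ with $a$ divisible by $\tau P$. Hence
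\[F:=\phi^p=\exp\big(\tau(1+\Delta)Y\big),\qquad \Delta\text{ analytic and divisible by }P.\]

The domains $\Omega_j$ below are ramified and are permuted by $\sigma$ and $\Lambda$. Each carries a branch $t_j$ of $t$, with $t_{\Lambda j}\circ\Lambda=t_j$ and $t_{\sigma j}\circ\sigma=-t_j$.

\begin{definition}
A \emph{normalizing cochain} is a family of maps $\Psi_j=\exp(\alpha_jY)$ on the $\Omega_j$. The functions $\alpha_j$ are analytic for $h\ne0$, continuous at $h=0$, and of polynomial growth in $t_j$ on each leaf. The functions $T_j=t_j+\alpha_j=t_j\circ\Psi_j$ are required to satisfy
\begin{equation}\label{equiv}
T_{\Lambda j}\circ\phi=T_j+\tfrac\tau p,\qquad T_{\sigma j}\circ\sigma=-T_j .
\end{equation}
In other words, $\Psi_{\Lambda j}\circ\phi=\phimod\circ\Psi_j$ and $\Psi_{\sigma j}\circ\sigma=\sigma\circ\Psi_j$.
\end{definition}

\begin{theorem}[Sectorial normalization]\label{A}
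Let $\phi$ be prenormal. There is a countable family of cuspidal sectors covering a disc $\{|h|<\delta_2\}$ such that, for each sector $S$, the set $B_S\smallsetminus\{P=0\}$ is covered by a $(\sigma,\Lambda)$-invariant family of $4m$ domains $\Omega_j$ carrying a normalizing cochain of bounded maps. The cochain is unique up to $\Psi_j\mapsto\exp(C_j(h)Y)\circ\Psi_j$, where the $C_j$ are bounded analytic functions on $S$ with
\begin{equation}\label{Csym}
C_{\Lambda j}=C_j,\qquad C_{\sigma j}=-C_j .
\end{equation}
\end{theorem}

The same sectors and domains serve for any two germs with the same model. The \emph{cocycle} of $\phi$ over $S$ is the family of transition maps $\Psi_i\circ\Psi_j^{-1}$ between adjacent domains, modulo the above changes of cochain. Two domains can be adjacent along a separatrix or along a gate (\S\ref{zones}), and on a gate the transition is a flow map of $Y$. In \cite{KS} the gate transitions are made trivial by a choice of constants, which restricts the changes of cochain accordingly. We record them instead; Remark~\ref{gates} shows that this information is needed.

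\begin{definition}
A model is \emph{isoperiodic} if the residues of $dt/\tau$ on the leaves $h\neq0$ do not depend on $h$.
\end{definition}

This is a strong degeneracy. If $P$ has even one simple zero on the leaves $h\ne0$, the residue there is $1/(c\tau\,EP)$, which tends to infinity, so the model is not isoperiodic.

\begin{theorem}[Analytic classification]\label{B}
Let $\phi,\phi'$ be prenormal with the same model. Consider the statements:
\begin{enumerate}
\item[(1)] $(\phi,\sigma)$ and $(\phi',\sigma)$ are conjugate by an analytic germ tangent to the identity;
\item[(2)] they are conjugate by such a germ that also preserves $h$;
\item[(3)] their cocycles agree over every sector of Theorem~\ref{A};
\item[(4)] their cocycles agree over one of these sectors.
\end{enumerate}
Then (2), (3), (4) are equivalent and imply (1). If the model is not isoperiodic, all four are equivalent.
\end{theorem}

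In \cite{KS} the four statements are asserted to be equivalent for every model. Our one restriction cannot be weakened.

\begin{proposition}\label{C}
For every isoperiodic model there are prenormal germs $\phi,\phi'$ that satisfy (1) but not (2). An example of such a model is $p=1$, $s=0$, $P=(\xi_1+\xi_2)^2$.
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{geo} constructs the sectors and the domains. The decomposition into strips and half-planes is classical \cite{St,DES,Ta}, and cutting strips along gates follows \cite{HLR,KS}. To follow one decomposition down to $h=0$ we shorten and twist a long cylinder. This is a cylinder deformation as in \cite{Wr}, and its effect resembles Rib\'on's multi-transversal flows \cite{R2}.

Section~\ref{fatou} proves Theorem~\ref{A}. The quasiconformal construction of Fatou coordinates is that of \cite{Vo,Sh}, also used in \cite{KS}. Estimating their derivative by Koebe's theorem is a standard device of parabolic implosion, and our domains are wide enough that no other estimate is needed.

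Section~\ref{mod} proves Theorem~\ref{B} and Proposition~\ref{C}. The idea of passing from one sector to the next by the identity theorem is taken from \cite{KS}; see \cite{R2} for unfoldings. No lemma of these papers is used.

\section{Geometry of the model and the Lavaurs domains}\label{geo}

\subsection{The leaves as translation surfaces}

On a leaf with small $h\ne0$,
\[P=\xi_1^{-m}\prod_{i=1}^{2m}(\xi_1-a_i(h)).\]
The \emph{equilibria} $a_i$ are non-zero Puiseux series tending to $0$. They are permuted by $a\mapsto h/a$, and their multiplicities do not depend on $h$. The form $dt$ makes $\Sigma_h=\mathbb{CP}^1\smallsetminus\{a_i\}$ a complete translation surface with two \emph{cone points} of angle $2\pi m$, the outer one $\xi_1=\infty$ and the inner one $\xi_1=0$. (For $m=1$ they are marked regular points.)

A \emph{saddle connection} is a straight segment from a cone point to a cone point. A \emph{closed period} is the integral of $dt$ along a Jordan curve. By the residue theorem the closed periods form a finite list of Puiseux series in $h$.

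Choose $\eps>0$ with $|a_i|^m=o(|h|^\eps)$ for all $i$, and call $\{|\xi_1|^m,|\xi_2|^m\le|h|^\eps\}$ the \emph{core}. Outside the core, $P\sim\xi_1^m$ or $P\sim\xi_2^m$. So the distance $d$ to the cone points satisfies
\begin{equation}\label{dist}
d\approx|P|^{-1}\ \text{ outside the core},\qquad d\gtrsim|h|^{-\eps},\ \ |P|\lesssim|h|^\eps\ \text{ in the core}.
\end{equation}
Every saddle connection enters the core, and so does every loop with non-zero period.

Fix a direction $\omega_0$ and a small sector $S_0=\{0<|h|<r_0,\ |\arg h-\omega_0|<2\eta\}$. Limits will be taken as $h\to0$ and $\arg h\to\omega_0$. Let $L$ be a ray from $\xi_1=\infty$ to $\xi_1=0$ whose argument differs from the limit arguments of the $a_i$, and let $w_L=\int_Ldt$. Put
\[M(r)=r^{-m}\prod_i\max(r,|a_i|),\qquad r=|\xi_1|.\]
Then $|P|\lesssim M$ everywhere and $|P|\approx M$ on $L$. As a function of $\log r$, $\log M$ is convex with integer slopes and symmetric about $r=|h|^{1/2}$. Its minimum is therefore $M(|h|^{1/2})\approx1/\ell$, where $\ell=|h|^{-b}$ for some $b>0$. We now define a modified time $\zeta$, distinguishing two cases.

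\medskip\noindent\emph{No neck.} Suppose some $a_i$ has order $\frac12$ in $h$. Then $M\gtrsim\ell^{-1}\max(y,1/y)$, where $y=r/|h|^{1/2}$. Hence $L$ has length $\lesssim\ell$, and $w_L/\ell$ has a limit by dominated convergence. We put $\zeta=t$.

\medskip\noindent\emph{A neck.} Otherwise let $q$ be the largest order of an $a_i$ below $\frac12$. This occurs only in type (b), since in type (c) the points $\pm i\sqrt h$ are equilibria. Then $M\approx1/\ell$ on the \emph{neck} $|h|^{1-q}\le r\le|h|^q$, and $M$ grows at least linearly in $r$, resp. $1/r$, on its two sides.

Let $\nu$ be the period of the circle $r=|h|^{1/2}$, a Puiseux series of order $-b$. Let $z=t/\nu$, normalized to vanish at a fixed point of $\sigma$. In the neck, away from its two boundary circles,
\[2\pi i\,dz=\big(1+O(r|h|^{-q}+|h|^{1-q}/r)\big)\,d\xi_1/\xi_1 .\]
So $z$ identifies a subannulus of the neck with the \emph{cylinder} $\{|\IM z|\le H\}\subset\C/\Z$, where $H=\frac{1-2q}{4\pi}\log\frac1{|h|}-\const$. Moreover $w_L/\nu=2iH+O(1)$.

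Let $\rho=\IM z/2H$ on the cylinder, extended continuously by the constants $\pm\frac12$. For an integer $n$ with $|n|\le2H$ and a large constant $A$, put
\[\zeta=t+\big(\nu(n+iA)-w_L\big)\rho .\]
Then $d\zeta=dt$ outside the cylinder, while on it
\begin{equation}\label{cyl}
d\zeta=\nu\Big(d\RE z+\big(n+iA+O(1)\big)\frac{d\IM z}{2H}\Big).
\end{equation}
Thus $d\zeta$ is a translation structure in which the cylinder has height $\approx|\nu|$. It has the same closed periods and the same symmetries as $dt$, it satisfies \eqref{dist}, and
\begin{equation}\label{lip}
|d\zeta|\lesssim|dt|\lesssim|\log h|\,|d\zeta| .
\end{equation}
The structures for different $n$ are isomorphic, by Dehn twists of the cylinder. For $n=0$ we have $\int_Ld\zeta=iA\nu$.

\medskip
From now on lengths, directions and saddle connections refer to $d\zeta$. In both cases, taking $n=0$: \emph{the length $|L|$ is $\lesssim\ell$, the quotient $\ell^{-1}\int_Ld\zeta$ has a limit, and any path between the two cone points has length $\gtrsim\ell$.}

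\subsection{Directions without saddle connections}

\begin{lemma}\label{free}
Every open arc of directions contains a closed arc $I$, not reduced to a point, such that if $S_0$ is small enough then no saddle connection of $\Sigma_h$, $h\in S_0$, is parallel to a direction of $I$.
\end{lemma}

\begin{proof}
We may take $n=0$. Shrink the arc so that, on $S_0$, its directions and their opposites make angles bounded below with all non-zero closed periods. Let $\gamma$ be a saddle connection parallel to one of them, and let $w$ be its period. It is not a loop, for then $w$ would be a closed period. So it goes from $\infty$ to $0$, and $|w|\gtrsim\ell$.

The set $L\smallsetminus\gamma$ has finitely many components $L_i$, both curves being piecewise analytic. Each $L_i$, closed up by the subarc $\gamma_i$ of $\gamma$ with the same endpoints, is a Jordan curve. If $\nu_i$ is its period, then
\[w=\int_Ld\zeta-\sum_i\nu_i .\]
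The component of $\nu_i$ orthogonal to $\gamma$ comes from $L_i$ alone. By the angle condition $|\nu_i|\lesssim|L_i|$, and hence also $|\gamma_i|\lesssim|L_i|$. In particular $\sum|\nu_i|\lesssim\ell$.

Next, only $O(|\log h|)$ of the $\nu_i$ are non-zero. Indeed, a loop with non-zero period through a point of $L$ has length $\gtrsim1/\min(M,1)$. If $M\ge1$ at the point, this is because the loop enters the core. If $M\le1$, it is because the loop must leave an embedded disc of radius $\approx1/M$. So $\nu_i\ne0$ forces $\int_{L_i}\min(M,1)\,|d\zeta|\gtrsim1$, whereas the integral over all of $L$ is $\lesssim|\log h|$.

The $\nu_i$ come from a finite list of Puiseux series. Those of order less than $-b$ cannot occur for small $h$. Those of order greater than $-b$ contribute $o(\ell)$ in total. Those of order $-b$ occur a bounded number of times, and each has a limit after division by $\ell$. Hence $w/\ell$ can accumulate only at finitely many points, none of them zero. Take $I$ avoiding their directions and the opposite ones.
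\end{proof}

\subsection{The sectors}

For a unit complex number $e$, let $X_e(\zeta)=\IM(e\bar\zeta)$. This is the signed distance to the line $e\mathbb R$, positive on its right. Let $v$ be the tangent vector with $dt(v)=\tau/|\tau|$, which is the direction in which the model moves points.

\begin{proposition}\label{sectors}
A small disc is covered by countably many cuspidal sectors $S$, each provided with a time $\zeta$ and an arc $I$ as in Lemma~\ref{free}, such that
\begin{equation}\label{trans}
X_e(d\zeta(v))\ge\delta>0\quad\text{on }\Sigma_h,\qquad e\in I,\quad 0\ne h\in S .
\end{equation}
Only finitely many arcs $I$ occur, and $\delta$ does not depend on $S$.
\end{proposition}

\begin{proof}
By compactness of the circle it suffices to cover a small sector around each direction $\omega_0$. If there is no neck, choose $I$ with the limit direction of $\tau$ strictly on its right, and take $S=S_0$.

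If there is a neck, let $\nu'=\pm\nu$ be such that the limit $\psi_0$ of $\psi=\arg(\tau/\nu')$ has $\cos\psi_0\ge0$. Choose $I$ with the limit directions of both $\tau$ and $\nu'$ strictly on its right. Then \eqref{trans} holds outside the cylinder. On the cylinder, \eqref{cyl} gives
\[d\zeta(v)=\frac{\nu'}{|\nu'|}\Big(\cos\psi+\frac n{2H}\sin\psi\Big)+O(1/H),\]
so it remains to bound the bracket below by a positive constant. If $\cos\psi_0>0$, take $n=0$ and $S=S_0$.

Otherwise $\sin\psi_0=\pm1$. Give $n$ this sign, and put $x=|n|/2H$ and $\omega=\mp(\arg h-\omega_0)$. Since $\psi=\psi_0+(s+b)(\arg h-\omega_0)+o(1)$, the bracket equals $(s+b)\omega+x+O(\eta^2)+o(1)$. For $\eta$ small and $|n|$ large it is therefore at least $(s+b)\eta/2$ on
\[S_n=\big\{h:\ x<1,\ \ |\omega-\eta(1-x)|<\eta/4\big\}.\]
As $x$ is a real analytic function of $|h|$ decreasing to $0$ with $|h|$, the set $S_n$ is a cuspidal sector. Every small $h$ with $|\omega|<\eta/8$ lies in some $S_n$: choose $n$ with $\frac78<x<1$.
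\end{proof}

\subsection{Zones and Lavaurs domains}\label{zones}

Fix $S$. Let $e$ be the midpoint of $I$ and $e_1,e_2$ its endpoints, and write $X=X_e$, $X_i=X_{e_i}$. The \emph{separatrices} are the $4m$ rays issued from the cone points in the directions $\pm e$. They cut the neighbourhoods of the cone points into $4m$ half-discs, called \emph{ends}, on which the group $\langle\sigma,\Lambda\rangle$ acts freely. All rays from the cone points with direction in $\pm I$ are infinite. So each separatrix is the axis of an immersed infinite angle of fixed opening, containing no cone point except its vertex. We call it a \emph{free angle}.

\begin{lemma}
The complement of the separatrices is a finite union of embedded strips and half-planes, called \emph{zones}. Each boundary line of a zone passes through exactly one cone point. The decomposition varies continuously with $h\in S\smallsetminus\{0\}$.
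\end{lemma}

\begin{proof}
Consider a trajectory of direction $e$ that is not a separatrix. If it passes within distance $1$ of a cone point, it then runs parallel to two separatrices, inside their free angles. In all cases it therefore stays at a positive distance from the cone points, and lies in a maximal immersed open strip free of them.

This strip is not the whole plane, which would cover $\Sigma_h$. A boundary line is at distance $0$ from the cone points, so by the same observation it passes through one of them. It passes through only one, since $e\in I$. If two points of the strip had the same image, the translation from one to the other would preserve the strip and fix that cone point. So the strip is embedded. Each zone contains one or two ends, so there are finitely many zones.

Along a separatrix $d\to\infty$, so it tends to an equilibrium. Euler's formula for the graph of separatrices shows that the number of strips equals the number of distinct equilibria, which is constant. A strip is covered by a compact set and four free angles, so it persists when $h$ moves. Hence the whole decomposition persists.
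\end{proof}

Cut each strip along its middle line, its \emph{gate}. This divides $\Sigma_h$ into $4m$ closed \emph{half-zones} $Z_j$, one for each end $j$. On $Z_j$ we use the branches $t_j,\zeta_j$ that vanish at the cone point, and we usually drop the index.

Suppose $Z_j$ lies to the right of its cone point; the other case is symmetric. The zone is then $\{0<X<X(w)\}$, where $w$ is its second cone point. For a half-plane we put $w=\infty$ and omit all conditions involving $w$. The segment $[0,w]$ is a saddle connection, so it is not parallel to $I$, and
\[X(w)\approx|w|\gtrsim|h|^{-\eps}.\]
Thanks to the free angles, the inverse of $\zeta$ extends from the zone to the complement of the two wedges $W=\{X_1\le0,\ X_2\le0\}$ and $w-W$. Define
\begin{align*}
D&=\big\{\max_iX_i(\zeta)>R_0,\ \ \min_iX_i(\zeta-w)<-R_0\big\},\\
\Omega_j&=\big\{|\zeta|>R_1,\ \ \operatorname{dist}(\zeta,Z_j)<c_0|\zeta|\big\}.
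\end{align*}
We regard these as domains spread over the leaf. On $D$ we have $d\ge R_0$. For $c_0$ small, $R_1\gg R_0$ and $h$ small, $D$ contains the disc of radius $c_0|\zeta|$ about each point of $\Omega_j$. By \eqref{lip} it follows that
\begin{equation}\label{disc}
\text{each point of $\Omega_j$ is the centre of a $t$-disc of radius $\approx|\zeta|$ in $D$.}
\end{equation}
In particular $d\approx|\zeta|$ on $\Omega_j$, and \eqref{dist} gives $|P|\lesssim1/|\zeta|+|h|^\eps$ there.

For $h=0$, each of the two axes has one cone point and $2m$ half-planes. The same formulas define $\Omega_j$ on them, as the limit of the domains for $h\ne0$. The \emph{Lavaurs domain} $\Omega_j$ over $S$ is the union of these sets for $h\in S$. The family is $(\sigma,\Lambda)$-invariant. It covers $B_S\smallsetminus\{P=0\}$ for small $\delta_1$, since $d\gtrsim\delta_1^{-m}$ there.

\section{Construction of the normalizing transformations}\label{fatou}

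We use two classical results.
\begin{itemize}
\item \emph{The Ahlfors--Bers theorem} \cite{AB}. If $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $f$ of $\C$ with Beltrami coefficient $\mu$ fixing $0$ and $1$. It depends holomorphically on any parameter on which $\mu$ does. Like all quasiconformal maps of $\C$, both $f$ and $f^{-1}$ have polynomial growth.
\item \emph{Koebe's distortion theorem.} If $T$ is injective and holomorphic on a disc of radius $r$, then $|T''/T'|\lesssim1/r$ on the concentric disc of radius $r/2$.
\end{itemize}
Let $\Gamma\subset D$ be the gate of the zone or, for a half-plane, any line $X=\const$ far enough from its boundary. Let $\mathcal F$ be the region between $\Gamma$ and $F(\Gamma)$, including $\Gamma$.

\begin{proposition}[Fatou coordinates]\label{T}
For $R_0$ large and $h\ne0$ small, there is an injective holomorphic function $T$ on $D$ with $T\circ F=T+\tau$. On $\Omega_j$ it satisfies
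\begin{equation}\label{koebe}
\frac{dT}{dt}=\frac{1+O(|\tau|/|\zeta|)}{1+\Delta}.
\end{equation}
Any holomorphic solution of the same equation near $\overline{\mathcal F}$ with polynomial growth differs from $T$ by a constant. Once normalized at a base point, $T$ depends holomorphically on $h$.
\end{proposition}

\begin{proof}
The map $F$ is $t\mapsto t+\tau(1+\Delta)$. By \eqref{dist}, both $\Delta$ and $d\Delta/dt$ are $O(1/R_0+|h|^\eps)$ near $D$. By \eqref{lip} and \eqref{trans}, each of $X,X_1,X_2$ therefore increases by at least $\delta|\tau|/2$ under $F$. So the orbit of any point of $D$, followed towards $\Gamma$, stays in $D$ until it reaches $\mathcal F$, and it meets $\mathcal F$ only once.

By \eqref{lip} and \eqref{trans} again, in the coordinate $t/\tau$ the curve $\Gamma$ is a graph $\{g(y)+iy\}$ with $g$ uniformly Lipschitz. Let $\Delta(y)$ be the value of $\Delta$ at its points, and put
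\[\Phi\big(g(y)+iy+r\big)=g(y)+iy+r\big(1+\Delta(y)\big),\qquad0\le r\le1 .\]
Since $\Phi-\id$ has a small Lipschitz constant, $\Phi$ is a quasiconformal homeomorphism onto $\overline{\mathcal F}$. On the boundary it conjugates the unit translation to $F$. Extend its Beltrami coefficient with period $1$, and let $f$ be given by the Ahlfors--Bers theorem. By uniqueness $f$ commutes with the unit translation.

Put $T=\tau f\circ\Phi^{-1}$ on $\mathcal F$, and extend it to $D$ by $T\circ F=T+\tau$. It is continuous, and holomorphic off the images of $\Gamma$, which are Lipschitz curves; hence it is holomorphic. It is injective, because it maps $\mathcal F$ bijectively onto a fundamental domain of the translation by $\tau$. Koebe's theorem on the discs \eqref{disc} gives
\[\tau=T\circ F-T=\frac{dT}{dt}\,\tau(1+\Delta)\big(1+O(|\tau|/|\zeta|)\big),\]
which is \eqref{koebe}.

If $\tilde T$ is another solution with polynomial growth, then $\tilde T\circ T^{-1}-\id$ extends to a $\tau$-periodic entire function of polynomial growth. So it is constant.

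By this uniqueness we may keep the graph $g$ fixed for $h$ near a given $h_0$; it remains in $D$ by \eqref{disc}. Then $\Phi_h(y)$ and $T_h(\Phi_h(y))=\tau f_h(y)$ are holomorphic in $h$ for each fixed point $y$. Moreover $T_h$ is holomorphic in $t$ and continuous in $h$. At $t_0=\Phi_{h_0}(y)$,
\[T_h(t_0)-T_{h_0}(t_0)=\big[T_h(\Phi_h(y))-T_{h_0}(t_0)\big]-\big[T_h(\Phi_h(y))-T_h(t_0)\big].\]
Both brackets have a limit after division by $h-h_0$, so $T$ is holomorphic in $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
On $\Omega_j$ write $T=t_j+\alpha_j$, normalized so that $\alpha_j=0$ at the point $|\zeta|=2R_1$ on the bisector of the end. By \eqref{koebe},
\begin{equation}\label{alpha}
\Big|\frac{d\alpha_j}{dt}\Big|\lesssim\frac1{|\zeta|}+|h|^\eps,\qquad|\alpha_j|\lesssim\log|\zeta|+|h|^{\eps/2}|\zeta| .
\end{equation}
The second bound follows by integrating the first along an arc of $|\zeta|=2R_1$ and then radially. Here $dt=d\zeta$ outside the core, and in the core we use \eqref{lip} and $1/|\zeta|\lesssim|h|^\eps$.

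For $R_1$ large and $h$ small, $|\alpha_j|$ is thus much smaller than $|\zeta|$. By \eqref{disc}, $\Psi_j=\exp(\alpha_jY)$ is defined on $\Omega_j$ and takes its values in $D$. So it is bounded.

As $h\to0$, the $\alpha_j$ form a normal family by \eqref{alpha}. If $s=0$, every limit gives a solution of linear growth of $T\circ F=T+1$ on the axis. This solution is unique, because the proof of Proposition~\ref{T} applies there too. If $s>0$, then \eqref{koebe} shows that every limit satisfies $dT=dt/(1+\Delta)$. In both cases $\alpha_j$ extends continuously to $h=0$.

To obtain \eqref{equiv}, keep this normalization for one index $j$ in each orbit of $\langle\sigma,\Lambda\rangle$, and put
\[T_{\Lambda^nj}=T_j\circ\phi^{-n}+\tfrac{n\tau}p,\qquad T_{\sigma\Lambda^nj}=-T_{\Lambda^nj}\circ\sigma .\]
This is consistent, because the action is free and $T_j\circ\phi^p=T_j+\tau$. Together with $\sigma\phi\sigma=\phi^{-1}$ it gives \eqref{equiv}. These functions solve $T\circ F=T+\tau$ with linear growth, so they differ from the previous ones by constants. The constants are bounded, since $\phi^{-n}$ and $\Lambda^{-n}$ differ by a bounded time. Hence \eqref{alpha} still holds.

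Finally, by Proposition~\ref{T} any other cochain has the form $T_j+C_j(h)$. The $C_j$ are analytic and continuous at the vertex, hence bounded, and \eqref{equiv} is preserved exactly when \eqref{Csym} holds.
\end{proof}

\section{The modulus of analytic classification}\label{mod}

We use the cochains just constructed, and mark with a prime the objects attached to $\phi'$.

\subsection{Transition maps}

Let a separatrix or a gate separate $Z_i$ from $Z_j$. In the Fatou coordinates its transition map is $\psi=T_i\circ T_j^{-1}$. On a gate, $\psi$ is a translation by Proposition~\ref{T}. Along a separatrix, $\psi$ commutes with the translation by $\tau$, so it extends to a half-plane $\pm\IM(T/\tau)>\const$. As it has linear growth,
\[\psi(T)=T+\sum_{n\ge0}\beta_n(h)\,e^{\pm2\pi inT/\tau},\]
with $\beta_n$ analytic on $S\smallsetminus\{0\}$. For a gate only $\beta_0$ is present.

The cocycles of $\phi$ and $\phi'$ agree over $S$ if and only if there are bounded analytic functions $C_j$ satisfying \eqref{Csym} such that, for all separatrices and gates,
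\begin{equation}\label{agree}
\psi'(T+C_j)=\psi(T)+C_i .
\end{equation}
In terms of Fourier coefficients, this says that
\begin{equation}\label{fourier}
C_i-C_j=\beta_0'-\beta_0,\qquad\beta_n'e^{\pm2\pi inC_j/\tau}=\beta_n\quad(n\ge1).
\end{equation}
Call constants \emph{odd} if $C_{\sigma j}=-C_j$. Summing the first relation along a chain of adjacent half-zones from $j$ to $\sigma j$ determines odd constants completely. Thus \emph{there are analytic functions $C_j^*$ on $S\smallsetminus\{0\}$ such that any odd solution of \eqref{agree}, at any single $h$, equals $C_j^*(h)$.}

The following observation will be used twice.

\begin{lemma}\label{pole}
On a leaf $h\ne0$, let $\varpi$ be a meromorphic $1$-form near an equilibrium, with at most a simple pole if the equilibrium is simple. If the integral of $\varpi$ along the flow segment from $x$ to $F(x)$ is $O(P(x))$, then $\varpi$ is holomorphic.
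\end{lemma}

\begin{proof}
Let $P$ vanish to order $n+1$ at $x=0$. If $\varpi$ has a pole of order $l\ge1$, the leading term of the integral is a non-zero multiple of $x^{n+1-l}$.
\end{proof}

\subsection{From the cocycle to the conjugacy}

Put $R=\delta_1^{-m}$, so that $|\zeta|\approx R$ on the boundary of $B_h$. Given a constant $K$, call $h\ne0$ \emph{good} if there is a holomorphic function $a$ on $B_h$ with $a\circ\sigma=-a$ and $|a|\le K$, such that $G=\exp(aY)$ satisfies $G\circ F=F'\circ G$.

\begin{lemma}\label{glue}
There is a constant $K$ such that, for all small $\delta_1$, for $\delta_2$ small depending on $\delta_1$, and for $0\ne h\in S$:
\begin{enumerate}
\item[(i)] if \eqref{agree} has an odd solution with $|C_j|<\sqrt R$, then $h$ is good, and $T_j'\circ G=T_j+C_j$;
\item[(ii)] if $h$ is good, then $T_j'\circ G=T_j+C_j^*(h)$, the $C_j^*(h)$ are an odd solution of \eqref{agree}, and $|C^*_j(h)|\le\frac12\sqrt R$.
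\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near $Z_j\cap B_h$ we have $|\zeta|\gtrsim R$. There the equation $T_j'\circ\exp(aY)=T_j+C_j$ reads
\begin{equation}\label{fix}
a=\alpha_j+C_j-\alpha_j'\circ\exp(aY).
\end{equation}
By \eqref{alpha}, the right-hand side is a contraction of the disc $|a|\le c_1|\zeta|$, for a small constant $c_1$. So there is a unique solution in this disc, and it is holomorphic in all the data.

By \eqref{agree} and uniqueness, the solutions on two adjacent half-zones agree far out along their common edge, hence along all of it. They therefore define a function $a$ on $B_h$ minus the equilibria. By uniqueness again, $a\circ\sigma=-a$. The map $G=\exp(aY)$ conjugates $F$ to $F'$, that is,
\[a\circ F-a=\tau(\Delta'\circ G-\Delta).\]

Let $x=0$ be an equilibrium of multiplicity $n+1$. Near it, $|a|\lesssim d\lesssim|x|^{-n}+|\log|x||$. So $a$ is meromorphic, and holomorphic if $n=0$. The flow segment from $x$ to $G(x)$ stays at distance $\approx d$ from the cone points, and $d\to\infty$ as $x\to0$. Hence $G$ extends holomorphically with $G(0)=0$, and $\Delta'\circ G-\Delta=O(P)$. Lemma~\ref{pole}, applied to $da$, shows that $a$ is holomorphic on all of $B_h$.

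It remains to bound $a$. Differentiating \eqref{fix} and using \eqref{alpha} gives $|da/dt|\lesssim1/R$ on the circle $|\xi_1|=\delta_1$, provided $|h|^\eps\le1/R$. This circle has length $\approx R$. So the oscillation of $a$ on it is bounded by a constant $K$ independent of $R$ and of the $C_j$. Since $a(h/\xi_1)=-a(\xi_1)$, the constant term of the Laurent series of $a$ vanishes, so $a$ has mean zero on the circle. Thus $|a|\le K$ on this circle, by symmetry on the other one, and by the maximum principle on $B_h$.

(ii) The function $T_j'\circ G$ solves $T\circ F=T+\tau$ with linear growth. By Proposition~\ref{T} it equals $T_j+C_j$ for a constant $C_j$. These constants are odd and satisfy \eqref{agree}, so they are the $C_j^*(h)$. Evaluating \eqref{fix} at a point with $|\zeta|\approx R$ gives $|C_j|\lesssim K+\log R$, which is at most $\frac12\sqrt R$ for large $R$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(2)$]
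Let the cocycles agree over $S_*$, and choose $\delta_1$ so that $\sqrt R$ exceeds the bound of the corresponding $C_j$. By (i), all small $h\ne0$ in $S_*$ are good. So the interior $\mathcal U$ of the set of good points in $\{0<|h|<\delta_2\}$ is not empty.

Suppose that $\mathcal U$ meets a sector $S$. By (ii), the $C_j^*$ are odd and satisfy \eqref{fourier} on an open subset of $S$. These are analytic identities, so they hold on all of $S\smallsetminus\{0\}$. By Lemma~\ref{glue}, the set of good points of $S\smallsetminus\{0\}$ is then equal both to $\{\max|C_j^*|<\sqrt R\}$ and to $\{\max|C_j^*|\le\frac12\sqrt R\}$. It is open, closed and non-empty, so $S\smallsetminus\{0\}\subset\mathcal U$. The punctured disc is connected and covered by the sectors, so all its points are good.

By (ii) the function $a$ is unique on each leaf, and is given by \eqref{fix} with $C_j=C_j^*(h)$. It is therefore holomorphic in $\xi$ off $\{hP=0\}$. Being bounded by $K$, it extends to a neighbourhood of the origin by Riemann's theorem. The germ $G=\exp(aY)$ is tangent to the identity, preserves $h$ and commutes with $\sigma$. Over $S_*$, the relations \eqref{equiv} and $C_{\Lambda j}=C_j$ give
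\[T'_{\Lambda j}\circ G\circ\phi=T_j+C_j+\tfrac\tau p=T'_{\Lambda j}\circ\phi'\circ G .\]
Hence $G\circ\phi=\phi'\circ G$ over $S_*$, and therefore everywhere.
\end{proof}

\subsection{From the conjugacy to the cocycle}

\begin{lemma}\label{rigid}
Let $G$ be tangent to the identity and conjugate $(\phi,\sigma)$ to $(\phi',\sigma)$. If the model is not isoperiodic, then $G$ preserves $h$. If $G$ preserves $h$, then $G=\exp(aY)$ for a holomorphic germ $a$.
\end{lemma}

\begin{proof}
Write $F=\exp(fE)$, where $f(0)=0$ and $f\not\equiv0$. The function $\tilde h=h\circ G$ is $F$-invariant, so $\int_0^1(E\tilde h)\circ\exp(rfE)\,dr=0$. Looking at the terms of lowest degree, we get $E\tilde h=0$. Thus $h\circ G=g(h)$, with $g$ tangent to the identity.

The map $G$ sends the equilibria of the leaf $h$ to those of the leaf $g(h)$, with their multiplicities. Near an equilibrium, the integral of $\varpi=G^*(dt/\tau)-dt/\tau$ from $x$ to $F(x)$ is $\Delta'\circ G-\Delta=O(P)$. By Lemma~\ref{pole}, $\varpi$ is holomorphic on $B_h$.

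In particular $dt/\tau$ has the same residues on the leaves $h$ and $g(h)$. The elementary symmetric functions of these residues are meromorphic germs in $h$, invariant under $g$. If the model is not isoperiodic, one of them is not constant, and this forces $g=\id$.

Now let $g=\id$. Then $G=\exp(f_1E)$ with $f_1(0)=0$, and $|f_1|$ is small if $\delta_1$ is. Let $U\subset B_h$ consist of the two boundary circles and a radial segment joining them, whose argument is far from those of the equilibria. For $\xi$ near $U$, the path $\exp(rf_1E)(\xi)$, $0\le r\le1$, avoids the equilibria. Let $a(\xi)$ be the integral of $dt$ along it.

Then $da=\tau\varpi$ near $U$. Since $U$ is connected and contains a generator of the fundamental group of $B_h$, the function $a$ extends holomorphically to $B_h$. On the boundary, and hence everywhere, $|a|\lesssim\delta_1^{-m}\sup|f_1|$. As $|P|\lesssim\delta_1^m$, the map $\exp(aY)$ is defined on $B_h$. It equals $G$ near the boundary, hence everywhere. Finally, $a$ is holomorphic in $\xi$ for $h\ne0$ and uniformly bounded, so it extends across $h=0$.
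\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Assume (2). By Lemma~\ref{rigid} the conjugacy is $G=\exp(aY)$. Over any sector, the functions $T_j'\circ G$ have linear growth, are continuous at $h=0$ and satisfy \eqref{equiv}. So $T'_j\circ G=T_j+C_j$, with bounded analytic $C_j$ satisfying \eqref{Csym}. This gives \eqref{agree}, and so (3) holds.

The implications $(3)\Rightarrow(4)$ and $(2)\Rightarrow(1)$ are trivial. For a model that is not isoperiodic, $(1)\Rightarrow(2)$ is the first part of Lemma~\ref{rigid}.
\end{proof}

\subsection{Isoperiodic models, and the role of the gates}

\begin{proof}[Proof of Proposition~\ref{C}]
An isoperiodic model is of type (b). Indeed, in type (c) the map $-\id$ fixes both cone points and reverses $dt$. Some strip joins an outer end to an inner one; let $w$ be the period of its saddle connection. This connection and its image form a closed path of period $2w$. Isoperiodicity would make $w/\tau$ constant on $S$, contrary to $|w|\gtrsim|h|^{-\eps}$.

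We next construct a symmetry of the model that moves $h$. Let $V=\frac12(\xi_1\partial_{\xi_1}+\xi_2\partial_{\xi_2})$, so that $Vh=h$ and $[V,\tau Y]=Q\,\tau Y$, where $Q=V(\tau P)/\tau P$. The form $Q\,dt/\tau$ is the Lie derivative of $-dt/\tau$ along $V$, so its residues vanish. Hence on each leaf it is the differential of a rational function $f$, which we normalize by $f(0)+f(\infty)=0$.

Then $f\circ\sigma=-f$ and $f\circ\Lambda=f$. The poles of $f$ have at most the multiplicities of the zeros of $P$. So $fP$ is a Laurent polynomial in $\xi_1$ with coefficients meromorphic in $h$. For large $N$, the vector field $h^N(V+f\tau Y)$ is therefore holomorphic, of order at least $2$, and invariant by $\sigma$ and $\Lambda$. It commutes with $\tau Y$, since $\tau Yf=Q$. Its time-one map $G$ is tangent to the identity, commutes with $\sigma$ and $\Lambda$, preserves $\tau Y$, and satisfies $h\circ G=g(h)\ne h$.

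Let $\Xi$ be the vector field tangent to the leaves that is dual to $dt/\tau+h\,d\xi_1/\xi_1$, namely $\Xi=\tau Y/(1+c\,h\tau P)$. Then $G^*\Xi$ is dual to $dt/\tau+g(h)\,G^*(d\xi_1/\xi_1)$, and $G^*(d\xi_1/\xi_1)$ is a holomorphic multiple of $d\xi_1/\xi_1$. So $\phi=\Lambda\exp(\Xi/p)$ and $\phi'=G^{-1}\phi\,G$ are both prenormal, and they satisfy (1).

A conjugacy as in (2) would conjugate $\Xi$ and $G^*\Xi$, the infinitesimal generators of $\phi^p$ and $\phi'^p$, leaf by leaf. But along $|\xi_1|=\delta_1$ their dual forms have the different periods $2\pi ih$ and $2\pi ig(h)$.

In the stated example, $c\,dt$ is the differential of $(\xi_1-\xi_2)/\big(4h(\xi_1+\xi_2)\big)$, so all residues vanish.
\end{proof}

\begin{remark}\label{gates}
The transitions along the separatrices alone do not determine the class of $(\phi,\sigma)$. Thus the restriction on changes of cochain coming from the gates is not automatic, contrary to the remark that follows the definition of the outer cocycle in \cite{KS}.

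Take $p=m=1$, $s=0$, and write $\phi=\exp(fY)$ with $f=1+\Delta$. The function $f$ is invariant under the involution $\sigma\phi$. Hence $G_0=\exp(\frac12fY)$ conjugates $\sigma\phi$ to $\sigma$, and $\phi'=G_0\phi\,G_0^{-1}$ is prenormal. The functions $T_j\circ G_0^{-1}$ on the outer domains extend by $\sigma$-symmetry to a cochain for $\phi'$. Along every separatrix it has the same transition map as the cochain of $\phi$.

If (2) held, the conjugacy would be $G=\exp(aY)$ with $a\circ\sigma=-a$, so $a(0)=0$. Then $G^{-1}G_0$ would restrict on $\{\xi_2=0\}$ to a convergent iterative square root of $\phi$. But the restriction of $\phi$ can be any germ congruent to $\phimod$ modulo $\xi_1^4$: take $\phi=\sigma J^{-1}\sigma\phimod J$ with $J=\exp(\xi_1a_1(\xi_1)PY)$. By the \'Ecalle--Voronin theory \cite{Ec,Vo}, some of these germs have no convergent square root.
\end{remark}

\end{document}
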